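\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Perfect corona algebras]{Perfect corona algebras of separable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which corona algebras $M(A)/A$ of separable $C^*$-algebras are perfect in the sense of Akemann and Shultz, i.e.~can be singled out in the atomic part of their bidual by continuity on the pure states. These are exactly the subhomogeneous ones. The same holds for $\sigma$-unital $C^*$-algebras $A$ of type I. In particular, the Calkin algebra is not perfect, and its pure state space admits homeomorphisms which preserve transition probabilities but do not come from automorphisms. No set-theoretic hypothesis beyond ZFC is used.
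\end{abstract}
\maketitle

A commutative unital $C^*$-algebra $C(X)$ is easily located inside the atomic part $\ell^\infty(X)$ of its bidual: it consists of the elements which are continuous on the pure state space $X$. For an arbitrary $C^*$-algebra $C$ let $\cP(C)$ be the set of pure states with the w*-topology, and let $z$ be the supremum of the minimal projections of $C^{**}$. Then $zC^{**}=\prod_\pi B(H_\pi)$, where $\pi$ runs over the classes of irreducible representations, and we identify $C$ with $zC$. By a theorem of F.~W.~Shultz an element $b\in zC^{**}$ belongs to $C$ if and only if $b$, $b^*b$ and $bb^*$ are \emph{uniformly} continuous on $\cP(C)\cup\{0\}$, cf.~\cite{Sh} and the refinement by L.~G.~Brown \cite{Br}.

If one asks for mere continuity of these three functions, one obtains a $C^*$-algebra $C_c$ which may be larger than $C$. C.~A.~Akemann and F.~W.~Shultz \cite{AS} call $C$ \emph{perfect} if $C_c=C$. The notion is tied to the Stone--Weierstrass problem, since a perfect $C^*$-subalgebra which separates the pure states and zero of a $C^*$-algebra is the whole algebra.

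The separable perfect $C^*$-algebras of type I were characterized in \cite{AS}. R.~J.~Archbold \cite{Ar} showed that injective $C^*$-algebras, for example $B(H)$, are perfect. In 1986 C.~A.~Akemann, J.~Anderson and G.~K.~Pedersen completed the separable theory by proving that a separable perfect $C^*$-algebra has to be of type I, \cite[Thm.~3.11]{AAP2}. Their tool are the so-called diffuse sequences, whose existence they found to be largely a separable phenomenon. This work leaves open whether the Calkin algebra is perfect and, more generally, which corona algebras
\[
   \cQ(A)=M(A)/A
\]
are perfect. We know of no answer in the literature.

The aim of this paper is to solve this problem for all separable $C^*$-algebras $A$. Recall that a $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound. We show that \emph{$\cQ(A)$ is perfect if and only if it is subhomogeneous}. Questions about the patching of local data in corona algebras often depend on the axioms of set theory. The best known instance is the existence of outer automorphisms of the Calkin algebra, cf.~the papers by N.~C.~Phillips and N.~Weaver \cite{PW} and by I.~Farah \cite{Fa}. Perfectness behaves differently: our constructions need neither the continuum hypothesis nor any other additional axiom.

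Section 1 provides a method to produce elements of $C_c$ and treats the subhomogeneous case. Section 2 contains the main construction, which rests on the geometry of finite-dimensional Hilbert spaces and covers the Calkin algebra, see Theorem \ref{typeI}. In Section 3 we deal with algebras which are not of type I and derive the classification, Theorem \ref{main}. For the general theory of $C^*$-algebras the monographs by J.~Dixmier \cite{Di} and by G.~K.~Pedersen \cite{Pe} may be consulted.

\section{Locally Cauchy nets}

For a pure state $f$ of a $C^*$-algebra $B$ denote by $\cE_B(f)$ the set of positive contractions $e\in B$ with $f(e)=1$. We shall repeatedly use the \emph{excision theorem} \cite[Prop.~2.2]{AAP1}: there is a decreasing net $(e_i)$ in $\cE_B(f)$ such that
\[
   \|e_iae_i-f(a)e_i^2\|\to 0 \qquad (a\in B).
\]
Its infimum $p\in B^{**}$ satisfies $pB^{**}p=\mathbb Cp^2$ and $f(p)=1$, so it is a minimal projection. Suppose $B$ is a hereditary $C^*$-subalgebra of a unital $C^*$-algebra $M$. Then $f$ has a unique state extension to $M$, again denoted by $f$, namely $m\mapsto f(cmc)$ for any $c\in\cE_B(f)$. Since $\|e_i(1-c)\|\to0$, the same net excises this extension, and $p$ is minimal in $M^{**}$.

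Let $C$ be a unital $C^*$-algebra. Then $0$ is isolated from $\cP(C)$ and plays no role in the definition of $C_c$. We call a bounded net $(a_\lambda)$ of self-adjoint elements of $C$ \emph{locally Cauchy} if for every $f\in\cP(C)$ and every $\eps>0$ there are $e\in\cE_C(f)$ and $\lambda_0$ with
\[
   \|(a_\lambda-a_{\lambda_0})e\|\le\eps \qquad (\lambda\ge\lambda_0).
\]
This is a version for nets of the idea behind the diffuse sequences of \cite{AAP2}.

\begin{lemma}\label{limit}
A locally Cauchy net converges strongly in $zC^{**}$ to an element of $C_c$.
\end{lemma}

\begin{proof}
We may assume $\|a_\lambda\|\le1$. A unit vector $\xi_f$ of an irreducible representation defines a pure state $f$, and it is fixed by all $e\in\cE_C(f)$. So $(a_\lambda\xi_f)$ is a Cauchy net, and $(a_\lambda)$ has a self-adjoint strong limit $b\in zC^{**}$.

Given $f$ and $\eps$, take $e$ and $a=a_{\lambda_0}$ as in the definition. Then $\|(b-a)e\|\le\eps$. The pure states $f'$ with $f'((1-e)^2)<\eps^2$ form a neighbourhood of $f$, on which $\|(b-a)\xi_{f'}\|\le3\eps$. There we have $|f'(b)-f'(a)|\le3\eps$ and $|f'(b^2)-f'(a^2)|\le6\eps$. Hence $b$ and $b^2$ are continuous at $f$.
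\end{proof}

\begin{example}
In the Calkin algebra every locally Cauchy \emph{sequence} converges in norm, so that sequences are of no use for our purpose. Otherwise there would be differences $y_k=a_{i_k}-a_{j_k}$ with $i_k,j_k\to\infty$ and $\|y_k\|>\eps$. Take lifts $T_k$ of $y_k$ and an orthonormal family $(\zeta_{k,l})$ with $\|T_k\zeta_{k,l}\|>\eps$. For a free ultrafilter $\mathcal U$ the state $f=\lim_{k\to\mathcal U}\lim_{l\to\mathcal U}\langle\,\cdot\,\zeta_{k,l},\zeta_{k,l}\rangle$ is pure, like every ultrafilter limit of the vector states of an orthonormal sequence, \cite{An}. But $\lim_{k\to\mathcal U}\|y_ke\|\ge\eps$ for every positive contraction $e$ with $f(e)=1$.
\end{example}

The positive half of our classification is a routine consequence of I.~Kaplansky's Stone--Weierstrass theorem for $C^*$-algebras of type I, \cite[\S11.1]{Di}. We give the argument because the algebras at hand are not separable.

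\begin{proposition}\label{subhom}
Every unital subhomogeneous $C^*$-algebra $C$ is perfect.
\end{proposition}

\begin{proof}
The $C^*$-algebra $C_c\subseteq\prod_\pi B(H_\pi)$ is subhomogeneous. Regard the elements of $\cP(C)$ as vector states of $C_c$. They determine the order of $C_c$, so every pure state of $C_c$ is a w*-limit of them. If such a limit restricts to $f\in\cP(C)$ on $C$, then it equals $f$ on $C_c$, by the continuity of the elements of $C_c$. The state extensions of $f$ form a closed face. Therefore $f$ has only one state extension to $C_c$.

An irreducible representation $\rho$ of $C_c$ is finite-dimensional, so it has a vector state which restricts to some $f\in\cP(C)$. By the uniqueness just shown, $\rho$ is equivalent to the representation of $C_c$ on the GNS space of $f$. Consequently, all pure states of $C_c$ belong to $\cP(C)$. Thus $C$ separates $\cP(C_c)\cup\{0\}$, and Kaplansky's theorem gives $C=C_c$.
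\end{proof}

A sequence $(B_n)$ of non-zero hereditary $C^*$-subalgebras of a $C^*$-algebra $A$ is said to be \emph{escaping} if there are pairwise orthogonal positive contractions $u_n\in A$ such that $u_n$ acts as a unit on $B_n$ and $\sum_nu_n$ converges strictly in $M(A)$. Then $\sum_na_n$ converges strictly for all bounded sequences $a_n\in B_n$, so that $\prod_nB_n\subseteq M(A)$. The property is inherited by subsequences and by non-zero hereditary subalgebras of the $B_n$. The next lemma will serve to show that certain limits lie outside of $\cQ(A)$.

\begin{lemma}\label{test}
Let $(B_n)$ be escaping, and let $(a_\lambda)$ be a net of self-adjoint elements of $\prod_nB_n$ whose image in $\cQ(A)$ is locally Cauchy. Suppose that the limit is the image of a self-adjoint element $b\in M(A)$. Let $f_n\in\cP(B_n)$, and let $I\subseteq\mathbb R$ be a closed interval. If for all large $\lambda$ the cluster points of $(f_n(a_\lambda))_n$ lie in $I$, then so do the cluster points of $(f_n(b))_n$.
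\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of states $\varphi$ of $M(A)$ which vanish on $A$ and satisfy $\varphi(\sum_ne_n)=1$ for all choices $e_n\in\cE_{B_n}(f_n)$. This is a closed face. It contains all cluster points of $(f_n)$, because $|f_n(a)|\le\|u_na\|\to0$ for $a\in A$.

For a large $\lambda$ choose the $e_n$ with $\|e_na_\lambda e_n-f_n(a_\lambda)e_n^2\|<1/n$, and put $e=\sum_ne_n$. Every $\varphi\in\mathcal F$ satisfies
\[
   \varphi(a_\lambda)=\varphi(ea_\lambda e)=\varphi\Big(\sum_nf_n(a_\lambda)e_n^2\Big)\in I .
\]
The extreme points of $\mathcal F$ are pure states of $\cQ(A)$, so for them $\varphi(b)=\lim_\lambda\varphi(a_\lambda)\in I$. By the Krein--Milman theorem $\varphi(b)\in I$ for all $\varphi\in\mathcal F$.
\end{proof}

\section{The Calkin algebra and coronas of type I algebras}

We are going to prove the following fact.

\begin{theorem}\label{typeI}
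There is a sequence of positive integers $(D_n)$ with the following property. If a $C^*$-algebra $A$ has an escaping sequence $(B_n)$ with $B_n\cong C_0(X_n,M_{D_n})$ for locally compact Hausdorff spaces $X_n$, then $\cQ(A)$ is not perfect. In particular, the Calkin algebra is not perfect.
\end{theorem}

The idea is to split $\mathbb C^{D_n}$ into many orthogonal levels of rapidly growing dimension, and to take a huge family of unit vectors $\xi(\omega)$ which are spread evenly over the levels. We prescribe values at least $1$ at all $\xi(\omega)$ and values close to $0$ at the vectors of a single level. No bounded sequence of operators meets this prescription. Near a pure state, however, only few indices $\omega$ matter on most levels, and for few indices the prescription can be met. The effect resembles that of the quasi-linear maps of N.~J.~Kalton and N.~T.~Peck \cite{KP}, which are almost linear on small subspaces without being close to a linear map.

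We define finite-dimensional Hilbert spaces $H_n$ recursively. Given $H_1,\dots,H_{n-1}$, set $L=2^n$, $s_1=n$ and $m_1=\sum_{i<n}\dim H_i$. For an integer $t\ge1$ and $k=1,\dots,L$ put
\[
   s_{k+1}=s_k(1+2nL^4m_k),\qquad d_k=16\,t\,s_{k+1}^2,\qquad m_{k+1}=m_k+d_k .
\]
Since $s_{L+1}$ is a polynomial in $t$, we can fix $t$ with $2^t\ge s_{L+1}$. Let $\Omega_n$ be a set of $2^t$ elements, and let
\[
   E_{n,k}=\mathbb C^{d_k},\qquad H_n=E_{n,1}\oplus\dots\oplus E_{n,L},\qquad D_n=\dim H_n .
\]
The dependence of $L$, $s_k$, $m_k$ on $n$ is suppressed in the notation.

There are unit vectors $v_k(\omega)\in E_{n,k}$, $\omega\in\Omega_n$, whose mutual inner products have modulus at most $1/(2s_{k+1})$. This is the usual random choice: if all coordinates are independent and equal to $\pm d_k^{-1/2}$ with probability $1/2$, then by Hoeffding's inequality a given pair fails with probability at most $2\exp(-2t)$, and there are fewer than $4^t/2$ pairs. The Gram matrix of at most $2s_{k+1}$ of these vectors has norm at most $2$. So
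\begin{equation}\label{bessel}
   \sum_{\omega\in Z}|\langle\zeta,v_k(\omega)\rangle|^2\le2\|\zeta\|^2
   \qquad (Z\subseteq\Omega_n,\ |Z|\le2s_{k+1})
\end{equation}
for all $\zeta$ in $H=\bigoplus_nH_n$. Put
\[
   \xi(\omega)=L^{-1/2}\sum_{k=1}^Lv_k(\omega)\in H_n .
\]
Order the \emph{levels} $\alpha=(n,k)$ lexicographically. Let $P_\alpha\in B(H)$ be the projection onto $E_\alpha$ and $P_{<\alpha}=\sum_{\beta<\alpha}P_\beta$. The rank of $P_{<(n,k)}$ is $m_k$. Applying (\ref{bessel}) to the images under $T^*$ of an orthonormal basis of its range we obtain
\begin{equation}\label{rank}
   \sum_{\omega\in Z}\|P_{<(n,k)}Tv_k(\omega)\|^2\le2m_k\|T\|^2
   \qquad (T\in B(H),\ |Z|\le2s_{k+1}).
\end{equation}

Next we need an operator which links the levels. Divide $\{1,\dots,L\}$ into consecutive intervals of length $2^j$, and let $Q_j$ be the projection of $\mathbb C^L$ onto the vectors which are constant on each of them. Set
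\[
   R_n=\frac1n\sum_{j=1}^nQ_j .
\]
This positive contraction fixes the constant vectors. As with quasicentral approximate units \cite{Arv}, the purpose of the averaging is to make commutators small. We write $1_S$ for the coordinate projection given by a set $S$.

\begin{lemma}\label{R}
Let $S\subseteq\{1,\dots,L\}$.
\begin{enumerate}
\item[(i)] If $S$ has one element, then $\|R_n1_S\|\le3/n$.
\item[(ii)] If $S$ is a final segment, then $\|(1-1_S)R_n1_S\|\le7/n$.
\item[(iii)] If $p\le n$ and $S$ consists of $\theta2^p$ residue classes modulo $2^p$, then $\|R_n1_S\|\le p/n+\sqrt\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we have $\|Q_j1_S\|=2^{-j/2}$. The $(k,l)$-entry of $Q_j$ is $0$ or $2^{-j}$, and it vanishes unless $2^j\ge|k-l|+1$. So the $(k,l)$-entry of $R_n$ lies between $0$ and $2/(n(|k-l|+1))$. Hilbert's inequality now gives the bound $2\pi/n$ in case (ii). In case (iii) we have $Q_j1_SQ_j=\theta Q_j$ for $j\ge p$.
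\end{proof}

For $S\subseteq\{1,\dots,L\}\times\Omega_n$ let $V_S:\mathbb C^L\otimes\ell^2(\Omega_n)\to H_n$ send the basis vector with index $(k,\omega)$ to $v_k(\omega)$ if $(k,\omega)\in S$, and to $0$ otherwise. If $S$ has at most $2s_k$ elements on the $k$-th level for each $k$, then $\|V_S\|\le\sqrt2$ by (\ref{bessel}).

An \emph{$n$-chain} $Y$ is a sequence $Y_1\subseteq\dots\subseteq Y_{L+1}$ of subsets of $\Omega_n$ with $|Y_k|\le s_k$. We use the letter $Y$ also for the set $\{(k,\omega):k\le L,\ \omega\in Y_k\}$ and define
\[
   b_Y=V_Y(R_n\otimes1)V_Y^*\in B(H_n),\qquad 0\le b_Y\le2 .
\]
For $\omega\in Y_1$ the $\omega$-component of $V_Y^*\xi(\omega)$ is a constant unit vector of $\mathbb C^L$. Any vector $V_Y^*v_k(\omega)$ is supported on the $k$-th level. Together with Lemma \ref{R}(i) this gives
\begin{equation}\label{values}
\begin{aligned}
   \langle b_Y\xi(\omega),\xi(\omega)\rangle&\ge1 &&(\omega\in Y_1),\\
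   0\le\langle b_Yv_k(\omega),v_k(\omega)\rangle&\le6/n &&(\omega\in\Omega_n,\ k\le L).
\end{aligned}
\end{equation}
We say that $Y$ is \emph{adapted} to a positive contraction $g\in B(H)$ if
\begin{equation}\label{adapted}
   \|P_{<(n,k)}\,g\,v_k(\omega)\|^2<\frac1{s_kL^4}
   \qquad (k\le L,\ \omega\in\Omega_n\setminus Y_{k+1}).
\end{equation}

\begin{lemma}\label{exist}
Let at most $n$ positive contractions on $H$ and a set $Y_1\subseteq\Omega_n$ with $|Y_1|\le n$ be given. Then $Y_1$ is the first term of an $n$-chain which is adapted to all of these contractions.
\end{lemma}

\begin{proof}
For fixed $g$ and $k$ at most $2m_ks_kL^4$ indices $\omega\in\Omega_n$ violate the inequality in (\ref{adapted}). Indeed, a set of $2m_ks_kL^4+1\le s_{k+1}$ such indices would contradict (\ref{rank}). Form $Y_{k+1}$ by adding these indices, for all given $g$, to $Y_k$. Then $|Y_{k+1}|\le s_k+2nm_ks_kL^4=s_{k+1}$.
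\end{proof}

The following estimate is the core of the construction. For a fixed $p$ and a residue $i$ modulo $2^p$ let $\Pi_i$ be the sum of all $P_{(n,k)}$ with $k\equiv i$.

\begin{proposition}\label{core}
For all $\eps>0$ and $p\in\mathbb N$ there is an $n_0$ with the following property. Let $g\in B(H)$ be a positive contraction such that $\|\Pi_ig\Pi_i\|\le\eps^2$ for all but at most $\eps^22^p$ residues $i$. Let $N$ be a finite set of integers $n\ge n_0$, and for $n\in N$ let $Y^n$ and $\widetilde Y^n$ be $n$-chains adapted to $g$. Then
\[
   \Big\|\sum_{n\in N}(b_{Y^n}-b_{\widetilde Y^n})\,g^{1/2}\Big\|\le10\,\eps .
\]
\end{proposition}

\begin{proof}
Let $n_0\ge p$. We take disjoint unions and direct sums over $n\in N$ and drop the index $n$. In particular, $R=\bigoplus_{n\in N}R_n\otimes1$. Put $W=Y\cup\widetilde Y$ and $Z=W\setminus Y$. For each $S\subseteq W$ we have $\|V_S\|\le\sqrt2$. By symmetry it suffices to show $\|Tg^{1/2}\|\le5\eps$ for
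\[
   T=V_WRV_W^*-V_YRV_Y^*=V_ZRV_Y^*+V_WRV_Z^* .
\]
For each $\omega$ the set $\{k:\omega\in Y_k\}$ is a final segment. So Lemma \ref{R}(ii) yields $\|V_ZRV_Y^*\|\le14/n_0$. To treat the second summand we divide $Z$ into three parts.

First, let $Z'$ consist of the pairs $(k,\omega)\in Z$ with $\omega\in Y_{k+1}$. Since $\omega\notin Y_k$, each $\omega$ occurs in at most one such pair. Lemma \ref{R}(i) gives $\|RV_{Z'}^*\|\le3\sqrt2/n_0$.

Secondly, let $Z''$ consist of the pairs in $Z\setminus Z'$ for which $k$ has one of the exceptional residues. Lemma \ref{R}(iii) gives $\|RV_{Z''}^*\|\le\sqrt2(\eps+p/n_0)$.

Thirdly, let $U=V_{Z\setminus(Z'\cup Z'')}$ and $U_\alpha=P_\alpha U$. Then
\[
   U^*gU=\sum_\alpha U_\alpha^*gU_\alpha+G+G^*,\qquad
   G=\sum_\alpha U^*P_{<\alpha}\,g\,U_\alpha .
\]
The first sum is block diagonal, and $U_\alpha=0$ unless $\|P_\alpha gP_\alpha\|\le\eps^2$. So its norm is at most $2\eps^2$. For $\alpha=(n,k)$ the operator $U_\alpha$ has at most $s_k$ non-zero columns, and they are vectors $v_k(\omega)$ with $\omega\notin Y_{k+1}$. By (\ref{adapted}) the Hilbert--Schmidt norm of $P_{<\alpha}gU_\alpha$ is at most $L^{-2}=4^{-n}$. Since $H_n$ has $2^n$ levels, $\|G\|\le\sqrt2\sum_{n\ge n_0}2^{-n}\le3\cdot2^{-n_0}$. Hence
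\[
   \|RU^*g^{1/2}\|^2\le\|U^*gU\|\le2\eps^2+6\cdot2^{-n_0}.
\]
Altogether,
\[
   \|Tg^{1/2}\|\le\frac{20+2p}{n_0}+2\eps+\big(4\eps^2+12\cdot2^{-n_0}\big)^{1/2},
\]
and the right side tends to $4\eps$ as $n_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
Identify $B_n$ with $C_0(X_n,B(H_n))$. Fix points $x_n^0\in X_n$ and compactly supported continuous functions $h_n:X_n\to[0,1]$ with $h_n(x_n^0)=1$, regarded as central elements of $B_n$. For a block diagonal operator $T=\bigoplus_nT_n$ on $H$ put $\Phi(T)=\sum_nh_n^2T_n\in M(A)$. (For the Calkin algebra take $A=K(H)$ and $B_n=B(H_n)$. Then $X_n$ is a point and $\Phi(T)=T$.)

Let $\pi$ be an irreducible representation of $A$, extended to $M(A)$. If $\pi(B_n)\ne0$, then the hereditary subalgebra $B_n$ acts irreducibly on its essential subspace. So there are a point $x_n(\pi)\in X_n$ and an isometry $w_n:H_n\to H_\pi$ with $\pi(a)=w_na(x_n(\pi))w_n^*$ for $a\in B_n$. Every point of $X_n$ arises in this way. Let $w:H\to H_\pi$ be equal to $h_n(x_n(\pi))w_n$ on these spaces $H_n$ and to zero on the others. It is a contraction, and $\pi(\Phi(T))=wTw^*$. To a positive contraction $e\in M(A)$ we associate the positive contraction
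\[
   g_{\pi,e}=w^*\pi(e^2)w\in B(H).
\]

First, we construct the net. If $\pi(B_n)\neq0$ and $v\in H_n$, then
\[
   \|P_{<(n,k)}\,g_{\pi,e}\,v\|^2=\langle c(x_n(\pi))v,v\rangle,
   \qquad c=h_ne^2\Phi(P_{<(n,k)})e^2h_n\in B_n .
\]
Therefore the property of an $n$-chain to be adapted to $g_{\pi,e}$ depends only on $e$ and on the point $x=x_n(\pi)$, and it holds on an open set of points $x$. We then say that the chain is adapted to $e$ at $x$.

Let $\lambda$ run over the finite sets, ordered by inclusion, whose elements are positive contractions of $M(A)$ or sequences $(\omega_n)\in\prod_n\Omega_n$. Let $n\ge|\lambda|$ and $x\in X_n$. Call an $n$-chain \emph{$\lambda$-admissible at $x$} if it is adapted at $x$ to all contractions in $\lambda$, and if its first term contains the $n$-th entries of all sequences in $\lambda$. Such a chain exists by Lemma \ref{exist}, and it stays $\lambda$-admissible near $x$. A partition of unity provides a continuous function $\beta_{\lambda,n}:\operatorname{supp}h_n\to B(H_n)$ whose value at each $x$ is a convex combination of operators $b_Y$ with $Y$ being $\lambda$-admissible at $x$. Set
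\[
   a_\lambda=\sum_{n\ge|\lambda|}h_n^2\beta_{\lambda,n}\in\prod_nB_n,\qquad 0\le a_\lambda\le2 .
\]

Secondly, we show that the image of $(a_\lambda)$ in $\cQ(A)$ is locally Cauchy. Let $f$ be a pure state of $\cQ(A)$, regarded as a pure state of $M(A)$, and let $\eps>0$. Choose $p$ with $2^p\ge2\eps^{-4}$. Since $\sum_i\Phi(\Pi_i)\le1$, at most $2\eps^{-2}\le\eps^22^p$ residues satisfy $f(\Phi(\Pi_i))\ge\eps^2/2$. By excision there is an $e\in\cE_{M(A)}(f)$ with $\|e\Phi(\Pi_i)e\|\le\eps^2$ for all the other residues. For those, and for every $\pi$,
\[
   \|\Pi_i\,g_{\pi,e}\,\Pi_i\|=\|\pi(e)w\Pi_iw^*\pi(e)\|\le\eps^2 .
\]
Take $n_0$ from Proposition \ref{core}. Suppose $\lambda$ and $\mu$ contain $e$, and let $n_1\ge n_0,|\lambda|,|\mu|$. Modulo $A$ the difference $a_\lambda-a_\mu$ equals $\Delta=\sum_{n\ge n_1}h_n^2(\beta_{\lambda,n}-\beta_{\mu,n})$. We have $\pi(\Delta)=wTw^*$, where $T$ is the direct sum of the operators $(\beta_{\lambda,n}-\beta_{\mu,n})(x_n(\pi))$ over all $n\ge n_1$ with $\pi(h_n)\ne0$. Each finite partial sum of $T$ is a convex combination of sums to which Proposition \ref{core} applies with $g=g_{\pi,e}$. Passing to the strong limit we get
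\[
   \|\pi(\Delta e)\|\le\|Tw^*\pi(e)\|=\|Tg_{\pi,e}^{1/2}\|\le10\,\eps .
\]
The representations $\pi$ form a faithful family for $M(A)$. Thus $\|\Delta e\|\le10\eps$, as required. By Lemma \ref{limit} the net has a limit in $\cQ(A)_c$.

Finally, assume that this limit is the image of a self-adjoint element $b\in M(A)$. Put $T_n=(h_nbh_n)(x_n^0)\in B(H_n)$. Unit vectors $\zeta_n\in H_n$ define pure states $f_n$ of $B_n$ at the points $x_n^0$, and
\[
   f_n(b)=\langle T_n\zeta_n,\zeta_n\rangle,\qquad
   f_n(a_\lambda)=\langle\beta_{\lambda,n}(x_n^0)\zeta_n,\zeta_n\rangle\quad(n\ge|\lambda|).
\]
In view of (\ref{values}), Lemma \ref{test} applies to every sequence $\zeta_n=\xi(\omega_n)$ with $I=[1,\infty)$, and to every sequence $\zeta_n=v_{k_n}(\omega_n)$ with $I=\{0\}$. Consequently,
\begin{equation}\label{contra}
   \liminf_n\ \min_{\omega\in\Omega_n}\langle T_n\xi(\omega),\xi(\omega)\rangle\ge1,
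\end{equation}
and $\gamma_n=\max_{k,\omega}|\langle T_nv_k(\omega),v_k(\omega)\rangle|$ tends to zero. Expanding $\xi(\omega)$ we find
\[
   \langle T_n\xi(\omega),\xi(\omega)\rangle
   \le\gamma_n+\frac2{\sqrt L}\sum_{k=1}^L\|P_{<(n,k)}T_nv_k(\omega)\| .
\]
Average (\ref{rank}) over all subsets $Z\subseteq\Omega_n$ with $s_{k+1}$ elements. This shows that the mean of $\|P_{<(n,k)}T_nv_k(\omega)\|^2$ over $\omega\in\Omega_n$ is at most $2m_k\|b\|^2/s_{k+1}\le\|b\|^2L^{-4}$. So the mean of $\langle T_n\xi(\omega),\xi(\omega)\rangle$ is at most $\gamma_n+2\|b\|L^{-3/2}$, which tends to zero. This contradicts (\ref{contra}). Hence the limit lies in $\cQ(A)_c\setminus\cQ(A)$.
\end{proof}

According to \cite{Sh} a $C^*$-algebra is determined by the uniform structure, the transition probabilities and the orientation of its pure states and zero, and bijections preserving these data come from $*$-isomorphisms. For the Calkin algebra the last assertion fails if the uniform structure is replaced by the topology.

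\begin{corollary}
Let $C$ be the Calkin algebra. There is a unitary $u\in zC^{**}$ such that $f\mapsto f(u^*\cdot u)$ is a homeomorphism of $\cP(C)$ which is not induced by any map of $C$ into itself. Being implemented by a unitary, it preserves orthogonality, transition probabilities and orientation.
\end{corollary}

\begin{proof}
Let $b\in C_c\setminus C$ be the limit constructed above for $A=K(H)$. Since $C_c$ is a $C^*$-algebra, each of the unitaries $u=\exp(\mathrm itb)$, $t\in\mathbb R$, defines a homeomorphism of $\cP(C)$. If all of these were induced by maps of $C$, we would have $u^*Cu\subseteq C$ for all $t$ and, differentiating, $[b,C]\subseteq C$. Denoting the images of the $\Pi_i$ in $C$ by the same letters we get
\[
   b-\sum_i\Pi_ib\Pi_i=\sum_i\Pi_i[\Pi_i,b]\in C .
\]
By Lemma \ref{R}(iii) every $n$-chain with $n\ge p$ satisfies $\|\Pi_ib_Y\Pi_i\|\le2(p/n+2^{-p/2})$. So $\|\sum_i\Pi_ib\Pi_i\|\le2^{1-p/2}$. As $p$ is arbitrary, $b\in C$, a contradiction.
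\end{proof}

\section{Coronas of separable $C^*$-algebras}

A $C^*$-algebra which is not of type I need not have any hereditary subalgebra of the kind used in Theorem \ref{typeI}. For such algebras we follow \cite{AAP2} and sum a sequence which excises a state without atomic part. The additional point is to control infinitely many such states uniformly, near all pure states of $M(A)$.

\begin{theorem}\label{nontypeI}
If a separable $C^*$-algebra $A$ has an escaping sequence $(B_n)$ in which no $B_n$ is of type I, then $\cQ(A)$ is not perfect.
\end{theorem}

\begin{proof}
By J.~Glimm's theorem \cite{Gl}, in the form \cite[Thm.~6.7.3]{Pe}, there are a $C^*$-subalgebra $G_n\subseteq B_n$ and a closed projection $q_n\in B_n^{**}$ commuting with $G_n$ such that $q_nB_nq_n=q_nG_n$ is isomorphic to the CAR algebra. Its unit is $q_n$, so $q_nd=q_n$ for some $d\in G_n$. Since $B_n$ is hereditary, it follows that $q_nM(A)q_n=q_nG_n$. The map $\rho\mapsto\rho(q_n\cdot q_n)$ identifies the state space of the CAR algebra with a face of the state space of $B_n$. Let $\tau$ be the trace of the CAR algebra and
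\[
   \psi_n(m)=\tau(q_nmq_n)\qquad(m\in M(A)).
\]
The pure states of the CAR algebra are dense in its state space, \cite[11.2.4]{Di}. Hence $\psi_n$ is a w*-limit on $M(A)$ of pure states of $B_n$. For positive $m\in M(A)$ put $\nu(m)=\sup_n\psi_n(m)$.

First, we claim that every decreasing net $(e_i)$ given by the excision theorem for a pure state of $M(A)$ or of some $B_n$ satisfies
\begin{equation}\label{dini}
   \nu(a^*e_ia)\to0\qquad(a\in M(A)).
\end{equation}
Let $r$ be a power of $2$. Lift $r$ orthogonal projections of trace $1/r$ in $q_nG_n$ to positive contractions $c_{n,1},\dots,c_{n,r}\in G_n$, and put $c_l=\sum_nc_{n,l}$. For $\psi=\psi_n$ the functionals $\psi^l=\psi(c_l\cdot c_l)$ satisfy
\[
   \psi=\sum_l\psi^l,\qquad \psi^l(1)=\psi^l(c_l)=1/r,\qquad \psi^l(c_{l'})=0\quad(l'\ne l).
\]
These identities persist for all $\psi$ in the w*-closure $\mathcal K$ of $\{\psi_n\}$. They show that the support projections $p_l\in M(A)^{**}$ of the $\psi^l$ are orthogonal. For a minimal projection $p\in M(A)^{**}$ we obtain
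\[
   \psi(p)\le\frac1r\sum_l\|p_lpp_l\|=\frac1r\sum_l\|pp_lp\|\le\frac1r,
\]
since the elements $pp_lp$ are scalar multiples of $p$. So all $\psi\in\mathcal K$ vanish on minimal projections. If $p$ is the infimum of $(e_i)$, then $a^*pa$ is a multiple of a minimal projection. Now (\ref{dini}) follows from Dini's theorem on $\mathcal K$.

Secondly, we select the summands. Let $(n(j),\sigma_j)_{j\ge1}$ be a sequence in $\mathbb N\times\{\pm1\}$ which takes every value infinitely often. Put $\eps_1=1/7$ and $\eps_{j+1}=\eps_j^2/7$. We choose recursively finite sets $F_j$ of positive contractions in $A+\mathbb C1$, states $f_j\in\cP(B_{n(j)})$ and elements $x_j\in\cE_{B_{n(j)}}(f_j)$. We require that $1\in F_1$, that $F_{j+1}$ contains $a$ and $ax_j^2a$ for all $a\in F_j$, that $\bigcup_jF_j$ is dense in the positive contractions of $A+\mathbb C1$, and that for $a\in F_j$
\begin{equation}\label{choice}
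   |f_j(a)-\psi_{n(j)}(a)|<\eps_j,\quad \|x_jax_j\|<\nu(a)+\eps_j,\quad \nu(ax_j^2a)<\eps_j^2 .
\end{equation}
Given $F_j$, the state $f_j$ exists because $\psi_{n(j)}$ is a limit of pure states. Then $x_j$ exists by excision and (\ref{dini}).

For finite $S\subseteq\mathbb N$ let $y_S=\sum_{i\in S}\sigma_ix_i$. We show by induction on $|S|$ that
\begin{equation}\label{tail}
   \|y_Say_S\|\le\nu(a)+7\eps_j\qquad(a\in F_j,\ S\subseteq[j,\infty)).
\end{equation}
We may assume $j=\min S$. Let $S'=S\setminus\{j\}$. The induction hypothesis for $ax_j^2a\in F_{j+1}$ gives
\begin{equation}\label{cross}
   \|x_jay_{S'}\|\le(\eps_j^2+7\eps_{j+1})^{1/2}\le2\eps_j\qquad(a\in F_j).
\end{equation}
Any two elements $U,W$ of a $C^*$-algebra satisfy
\[
   \|U+W\|^2\le\max(\|U\|^2,\|W\|^2)+\|U^*W\|+2\|UW^*\|,
\]
because $UU^*+WW^*$ has the same norm as the $2\times2$ matrix $(U\ W)^*(U\ W)$. Take $U=\sigma_jx_ja^{1/2}$ and $W=y_{S'}a^{1/2}$. The maximum is at most $\nu(a)+\eps_j$. The other two terms add up to at most $6\eps_j$, by (\ref{cross}) for $1$ and for $a$. This proves (\ref{tail}), and with it (\ref{cross}) for all finite $S'\subseteq(j,\infty)$. In particular, $\|y_S\|^2\le2$.

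Let $\lambda$ run over the subsets of $\mathbb N$, ordered by inclusion, for which all the sets $\lambda_n=\{j\in\lambda:n(j)=n\}$ are finite. Put $a_\lambda=\sum_ny_{\lambda_n}\in\prod_nB_n$.

Thirdly, we check that this net is locally Cauchy, already in $M(A)$. Let $f\in\cP(M(A))$ and $\eps>0$. By (\ref{dini}) there is an $e\in\cE_{M(A)}(f)$ with $\nu(e^2)<\eps^2$. Let $(u_n)$ be as in the definition of an escaping sequence, and write $u_J=\sum_{n\in J}u_n$. Since $\sum_nu_n$ converges strictly, we can divide $\mathbb N$ into consecutive finite intervals $J_1,J_2,\dots$, each one long enough in terms of its predecessors, such that
\[
   \|u_{J_i}e^2u_{J_l}\|\le2^{-i-l}\eps^2\qquad(|i-l|\ge2).
\]
The element $a=u_{J_i}e^2u_{J_i}$ belongs to $A$, and $\nu(a)<\eps^2$. By (\ref{tail}) and density there is a $j_i$ with $\|y_Say_S\|\le\eps^2$ for all finite $S\subseteq[j_i,\infty)$. Set $\mu=\bigcup_i\{j<j_i:n(j)\in J_i\}$. For $\lambda\supseteq\mu$ we have $a_\lambda-a_\mu=\sum_iy_{S_i}$ with the finite sets $S_i=\{j\in\lambda\setminus\mu:n(j)\in J_i\}$. The elements $y_{S_i}=y_{S_i}u_{J_i}$ are pairwise orthogonal, and
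\[
   \|y_{S_i}e^2y_{S_i}\|\le\eps^2,\qquad
   \|y_{S_i}e^2y_{S_l}\|\le2\cdot2^{-i-l}\eps^2\quad(|i-l|\ge2).
\]
Summing over even and over odd $i$ separately we arrive at $\|(a_\lambda-a_\mu)e\|\le2\sqrt3\,\eps$.

Finally, assume that the limit of the net in $\cQ(A)_c$ is the image of a self-adjoint $b\in M(A)$. Since $f_j(x_j)=1$, inequality (\ref{cross}) with $a=1$ gives $|f_j(x_i)|\le2\eps_i$ for $i<j$ and $|f_j(y_{S'})|\le2\eps_j$ for $S'\subseteq(j,\infty)$. As $2\sum_i\eps_i<1/2$, we get
\[
   \sigma_jf_j(a_\lambda)\ge1/2\qquad(j\in\lambda).
\]
If $n(j)=n$, then $f_j$ and $\psi_n$ take the same values at $b$ as at $u_nbu_n\in A$. So by (\ref{choice}), for either sign $\sigma$ and each $n$ there is a $j$ with $(n(j),\sigma_j)=(n,\sigma)$ and $|f_j(b)-\psi_n(b)|<1/n$. Fix one such $j$ for each $n$. All large $\lambda$ contain these indices, and Lemma \ref{test} yields $\liminf_n\sigma\psi_n(b)\ge1/2$. This cannot hold for both signs.
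\end{proof}

Now we are able to give the classification.

\begin{theorem}\label{main}
Let $A$ be a non-unital $C^*$-algebra which is separable, or $\sigma$-unital and of type I. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M(A)/A$ is perfect;
\item[(ii)] $M(A)/A$ is subhomogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (ii) implies (i) by Proposition \ref{subhom}. Suppose $\cQ(A)$ is not subhomogeneous. We use the well-known fact that all irreducible representations of a $C^*$-algebra have dimension at most $D$ if and only if it satisfies the standard polynomial identity of degree $2D$.

Let $h\in A$ be strictly positive. For $0<s<t$ let $A(s,t)$ be the hereditary subalgebra generated by the elements $g(h)$, $g\in C_0((s,t))$. We claim that for all $D$ and $t$ some $A(s,t)$ has an irreducible representation of dimension greater than $D$. Otherwise all $A(s,t)$, $0<s<t$, satisfy the identity of degree $2D$. Take a continuous $g:[0,\infty)\to[0,1]$ with $g(0)=1$ which vanishes on $[t,\infty)$. Each element of $g(h)M(A)g(h)$ is the strict limit of a bounded sequence from the increasing union $\bigcup_sA(s,t)$. So the identity holds on $g(h)M(A)g(h)$. Since $1-g(h)\in A$, it holds on $\cQ(A)$, contrary to our assumption.

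Hence there are numbers $0<s_n<t_n$ with $t_{n+1}<s_n/4$ such that $B_n=A(s_n,t_n)$ has an irreducible representation of dimension at least $\max(D_1,\dots,D_n)$. The sequence $(B_n)$ is escaping: take for $u_n$ a function of $h$ which equals $1$ on $[s_n,t_n]$ and vanishes outside $(s_n/2,2t_n)$. If infinitely many $B_n$ are not of type I, then $A$ is separable, and Theorem \ref{nontypeI} applies to a subsequence. Otherwise we omit finitely many terms and assume all $B_n$ to be of type I. Theorem \ref{typeI} then finishes the proof, in view of the following standard fact: if a type I algebra $B$ has an irreducible representation of dimension at least $D$, then it has a non-zero hereditary subalgebra of the form $C_0(X,M_D)$.

To verify it, let $I$ be the intersection of the kernels of the irreducible representations of $B$ of dimension less than $D$, with $I=B$ if there are none. All irreducible representations of $B/I$ have dimension less than $D$, so $I\ne0$. Being of type I, the ideal $I$ contains a non-zero positive element $c$ such that $\overline{cBc}=C_0(X')$ is commutative, \cite[Ch.~6]{Pe}. Take an irreducible representation $\pi$ of $B$ with $\pi(c)\ne0$. Its dimension is at least $D$, and after scaling $\pi(c)$ is the projection onto a unit vector $\zeta$. By Kadison's transitivity theorem there are $a_1,\dots,a_D\in B$ for which the vectors $\pi(a_i)\zeta$ are orthonormal. Consider the row $y_0=(a_1c,\dots,a_Dc)$. Its Gram matrix $G=y_0^*y_0\in C_0(X',M_D)$ equals $1$ at the point $x^0$ defined by $\zeta$. Choose a real function $\chi\in C_c(X')$ which is supported where $G$ is invertible and equals $1$ on an open neighbourhood $X$ of $x^0$. The row $y=y_0\chi G^{-1/2}$ satisfies $y^*y=\chi^2$. So $F\mapsto yFy^*$ is an injective $*$-homomorphism of $C_0(X,M_D)$ into $B$. Its range is hereditary, because $y^*By\subseteq C_0(X',M_D)$.
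\end{proof}

\begin{corollary}
The algebra $\prod_nM_n/\bigoplus_nM_n$ is not perfect, and neither is the corona of any non-zero stable separable $C^*$-algebra. For a unital separable $C^*$-algebra $B$ the sequence algebra $\ell^\infty(B)/c_0(B)$ is perfect if and only if $B$ is subhomogeneous.
\end{corollary}

\begin{proof}
All these algebras are coronas of separable $C^*$-algebras. The first two contain full matrix algebras of every size. The last one satisfies the same polynomial identities as $B$.
\end{proof}

\begin{problem}
Does Theorem \ref{main} hold for all $\sigma$-unital $C^*$-algebras? Separability has been used only in Theorem \ref{nontypeI}. A test case is $\ell^\infty(B)/c_0(B)$ for the hyperfinite $\mathrm{II}_1$ factor $B$.
\end{problem}

\end{document}
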